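# A short proof of the ExpTime bound for ALCO with concrete domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Gu proved that consistency of $\mathcal{ALCO}(\mathfrak D)$ ontologies is in $k$-ExpTime for every concrete domain $\mathfrak D$ satisfying four conditions. We give a short, self-contained proof. Earlier proofs build a forest-shaped model and then solve the constraints attached to it. We choose the concrete values first. The model is then just the set of all points that survive type elimination, as in the textbook proof for plain $\mathcal{ALC}$.

## 1. Introduction

We reprove the main theorem of Demri and Gu [8, Theorem 4.5]. The conditions are recalled in Section 2.

**Theorem 1.** *Let $k\ge1$, and let the concrete domain $\mathfrak D$ satisfy (C1), (C2), (C3.$k$) and (C4). Then consistency of $\mathcal{ALCO}(\mathfrak D)$ ontologies is in $k$-ExpTime.*

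**Previous results.** Concrete domains were introduced by Baader and Hanschke [2]. Lutz and Miličić [10] proved decidability with general concept inclusions for $\omega$-admissible domains, using a tableau.

Borgwardt, De Bortoli and Koopmann [6] obtained ExpTime for $\mathcal{ALC}(\mathfrak D)$ over such domains when the constraint problem is in ExpTime. Baader and the same authors [1] added nominals and cardinality constraints. These two type elimination proofs are the simplest we know. They assume a finite signature of jointly exhaustive, pairwise disjoint relations.

Demri and Gu [8] removed that assumption and allowed Boolean constraints. They translate ontologies into constraint tree automata, and those into Büchi tree automata.

The proofs in [1, 6, 8] attach a constraint system to every node of a forest and patch these systems together. Nominals do not fit into a forest and need their own machinery. In [1] this consists of a partition of the names, named and anonymous types, and a separate constraint system for the names. In [8] it consists of a reduction to unique names, global abstractions, symbolic links, extra registers and root transitions.

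**What is new.** The contribution is the proof in Section 3, which relies on no cited result.

- Condition (C1) is used once, in a lemma about $\mathfrak D$ alone. The lemma gives a set $E$ of values within which a partial solution can always be extended. For domains such as $(\mathbb Q,<,=)$, the set $E$ is the whole domain.
- The domain of the model is then given by a single formula, (6) below. There are no automata, no forest, and no patching of constraint systems along the model.
- Nominals cost one clause, (1) below. We do not guess which names coincide, and we do not distinguish named from anonymous elements.

Section 4 is not needed for Theorem 1. It shows that the same argument gives the extensions in [8] to functional roles, constraint assertions and inverse roles. We do not treat the results of [8] on automata themselves or on the integers.

**Credit.** Type elimination is due to Pratt [11]; see [3, Section 5.1.2] for $\mathcal{ALC}$. Our algorithm is a close relative of those in [1, 6], and the main saving is in its correctness proof. Identifying elements that have the same description is the filtration method of modal logic. Lemma 2 is a form of Fraïssé's construction [9], which Baader and Rydval [4] connected to concrete domains. Computing with the finitely many types of a homogeneous structure is a known technique in verification [5, 7].

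## 2. Definitions

### Concrete domains

A *concrete domain* $\mathfrak D$ is a relational structure on a nonempty set $D$. A *system* is a set of literals $P(v_1,\dots,v_j)$ or $\neg P(v_1,\dots,v_j)$. A *valuation* is a map from a finite set of variables to $D$.

Fix a finite set $\mathcal P$ of predicates containing equality. The *diagram* $\operatorname{diag}(h)$ of a valuation $h$ is the set of all $\mathcal P$-literals over its variables that are true under $h$. We use three properties.

- *Completion.* If $X\subseteq V$, and $g:X\to D$ and $h:V\to D$ have the same diagram on $X$, then $g$ extends to a solution of $\operatorname{diag}(h)$.
- *Amalgamation.* If two valuations $g,h$ have the same diagram on their shared variables, then $\operatorname{diag}(g)\cup\operatorname{diag}(h)$ is satisfiable.
- *Compactness.* A countable system is satisfiable if all its finite subsets are.

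The hypotheses of Theorem 1 are as follows.

- **(C1)** Completion holds, or both amalgamation and compactness hold. If the signature is finite, $\mathcal P$ is the whole signature. Otherwise the condition is required for every finite $\mathcal P$ containing equality.
- **(C2)** The arities of the predicates are bounded.
- **(C3.$k$)** Satisfiability of finite systems is in $k$-ExpTime.
- **(C4)** Equality is a predicate of $\mathfrak D$.

In [8], completion is required for all finite satisfiable systems. Amalgamation is required there for all pairs of finite satisfiable $\mathcal P$-systems whose restrictions to the shared variables coincide and decide every atom on those variables. Diagrams are special cases, so (C1) of [8] implies (C1) as stated here.

### The logic

Concepts are built from concept names $A$, individual names $a$, role names $r$ and features $f$:

$$C::=A\mid\{a\}\mid\neg C\mid C\sqcap C\mid\exists r.C\mid\exists v_1{:}p_1,\dots,v_\ell{:}p_\ell.\,\Theta .$$

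Each *path* $p_j$ has the form $f$ or $rf$, and $\Theta$ is a Boolean combination of atoms over $v_1,\dots,v_\ell$. We abbreviate the last form to $\exists\bar v{:}\bar p.\Theta$. The constructors $\top$, $\bot$, $\sqcup$ and $\forall r.C$ are the usual abbreviations, and $\forall\bar v{:}\bar p.\Theta$ stands for $\neg\exists\bar v{:}\bar p.\neg\Theta$.

An interpretation $\mathcal I$ has a nonempty domain $\Delta$. It assigns sets $A^{\mathcal I}\subseteq\Delta$, elements $a^{\mathcal I}\in\Delta$, relations $r^{\mathcal I}\subseteq\Delta^2$, and partial functions $f^{\mathcal I}$ from $\Delta$ to $D$.

At an element $s$, the path $f$ has the value $f^{\mathcal I}(s)$, and the path $rf$ has the values $f^{\mathcal I}(t)$ for the $r$-successors $t$ of $s$. Undefined values are omitted. The Boolean constructors have their usual meaning, and $s$ satisfies

- $\{a\}$ if $s=a^{\mathcal I}$;
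- $\exists r.C$ if some $r$-successor of $s$ satisfies $C$;
- $\exists\bar v{:}\bar p.\Theta$ if $\Theta$ holds for some choice of values of $p_1,\dots,p_\ell$ at $s$.

An *ontology* is a finite set of inclusions $C\sqsubseteq C'$ and assertions $a:C$ and $(a,b):r$. These require $C^{\mathcal I}\subseteq C'^{\mathcal I}$, $a^{\mathcal I}\in C^{\mathcal I}$ and $(a^{\mathcal I},b^{\mathcal I})\in r^{\mathcal I}$, respectively. An ontology is *consistent* if it has a model.

## 3. Proof of Theorem 1

Let $\mathcal O$ be an ontology. Rewrite its assertions as $\{a\}\sqsubseteq C$ and $\{a\}\sqsubseteq\exists r.\{b\}$. Let $C_0$ be the conjunction of the concepts $\neg C\sqcup C'$ over all inclusions $C\sqsubseteq C'$. The models of $\mathcal O$ are the interpretations in which $C_0$ holds everywhere.

Let $n$ be the length of $C_0$, which is linear in that of $\mathcal O$. Let $\Gamma$ be its set of subconcepts, $F$ its set of features, and $a_1,\dots,a_m$ its individual names. Let $\mathcal P$ be the whole signature if that is finite, and otherwise equality together with the predicates in $\mathcal O$.

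### 3.1 Choosing the values

For tuples over $D$ of the same length, possibly empty, write $\bar d\equiv\bar e$ if they satisfy the same $\mathcal P$-literals.

**Lemma 2.** *There is a set $E\subseteq D$ with the following property. If $\bar d\equiv\bar e$ and $\bar e$ is over $E$, then for every tuple $\bar d'$ over $D$ there is a tuple $\bar e'$ over $E$ with $\bar d\bar d'\equiv\bar e\bar e'$.*

*Proof.* Under completion, take $E=D$. So assume amalgamation and compactness. By induction it suffices to treat a single element $d'$. Since equality is in $\mathcal P$, the tuples $\bar d$ and $\bar e$ have their repetitions at the same positions, so we may assume they have none.

We build valuations $h_i:V_i\to D$ with increasing diagrams, starting from $V_0=\emptyset$. A *request* at stage $i$ is the diagram of a valuation $g:X\cup\{z\}\to D$, where $X\subseteq V_i$, $z\notin V_i$, and $g$ and $h_i$ have the same diagram on $X$. Up to the name of $z$ there are finitely many requests. Give each its own new variable $z$, and add them to $h_i$ one at a time: by amalgamation, the current diagram together with the request has a solution, which becomes the current valuation. The last valuation is $h_{i+1}$.

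By compactness, $\bigcup_i\operatorname{diag}(h_i)$ has a solution $h:\bigcup_iV_i\to D$. Let $E$ be its range. Given $\bar d,\bar e,d'$, write $\bar e=h(\bar v)$ with distinct variables $\bar v$ in some $V_i$. Since $\bar d\equiv\bar e\equiv h_i(\bar v)$, the valuation $\bar v\mapsto\bar d,\ z\mapsto d'$ defines a request at stage $i$. Take $e'=h(z)$, where $z$ is the variable given to that request. ∎

### 3.2 Points and types

A *point* $x$ consists of a subset of $\Gamma$ and a partial map from $F$ to $D$. We write $C\in x$ and $f(x)$. An *$E$-point* is a point whose values all lie in $E$.

Two tuples of points have the same *type* if corresponding points contain the same concepts and define the same features, and the two lists of all their feature values are related by $\equiv$. We write $\operatorname{tp}(\bar x)$ for the type of $\bar x$. It determines the type of every tuple formed from entries of $\bar x$. Applying Lemma 2 to the lists of values gives:

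> **(Ext)** If $\operatorname{tp}(\bar x')=\operatorname{tp}(\bar x)$ and $\bar x$ consists of $E$-points, then for all points $\bar y'$ there are $E$-points $\bar y$ with $\operatorname{tp}(\bar x',\bar y')=\operatorname{tp}(\bar x,\bar y)$.

Let $\bar c=(c_1,\dots,c_m)$ be points, intended to interpret $a_1,\dots,a_m$. Let $x$ be a point. For each role name $r$ in $C_0$, let $Y_r$ be a set of points, intended as the $r$-successors of $x$. Put $[f]=\{f(x)\}$ and $[rf]=\{f(y):y\in Y_r\}$, omitting undefined values.

The family $(Y_r)$ *supports $x$ over $\bar c$* if $C_0\in x$ and the following clauses hold for all concepts in $\Gamma$ of the forms shown:

$$
\begin{aligned}
\{a_i\}\in x&\iff x=c_i, &&(1)\\
\neg C\in x&\iff C\notin x, &&(2)\\
C\sqcap C'\in x&\iff C\in x\text{ and }C'\in x, &&(3)\\
\exists r.C\in x&\iff C\in y\text{ for some }y\in Y_r, &&(4)\\
(\exists\bar v{:}\bar p.\Theta)\in x&\iff\text{some tuple in }[p_1]\times\dots\times[p_\ell]\text{ satisfies }\Theta. &&(5)
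\end{aligned}
$$

A *star* is a tuple of points $(\bar c,x,\bar y)$, with $\bar y=(y_1,\dots,y_n)$, such that some family of sets $Y_r\subseteq\{y_1,\dots,y_n\}$ supports $x$ over $\bar c$. Being a star depends only on the type of the tuple, because $\mathcal P$ contains equality and the predicates of every $\Theta$.

A set $T$ of types is *closed* if each member of $T$ equals $\operatorname{tp}(\bar c,x)$ for some star $(\bar c,x,\bar y)$ such that $\operatorname{tp}(\bar c,z)\in T$ for every entry $z$ of $\bar c$ and of $\bar y$.

### 3.3 The model

**Proposition 3.** *$\mathcal O$ is consistent if and only if there is a nonempty closed set of types.*

*Proof.* ($\Rightarrow$) Let $\mathcal I$ be a model. For an element $s$, let $\pi(s)$ be the point consisting of the concepts of $\Gamma$ true at $s$ and the feature values of $s$. Put $c_i=\pi(a_i^{\mathcal I})$, and let $T$ be the set of all types $\operatorname{tp}(\bar c,\pi(s))$. This set is nonempty.

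Fix $s$. For each $\exists r.C\in\pi(s)$, choose an $r$-successor satisfying $C$. For each $(\exists\bar v{:}\bar p.\Theta)\in\pi(s)$, choose a satisfying tuple of values, and for each path $p_j=rf$ an $r$-successor supplying the $j$th value. We make at most one choice per occurrence of a role name in $C_0$, hence at most $n$ in all. Let $Y_r$ be the image under $\pi$ of the chosen $r$-successors.

This family supports $\pi(s)$ over $\bar c$. Clearly $C_0\in\pi(s)$, and (2) and (3) hold. In (4) and (5), "$\Rightarrow$" holds by our choices, and "$\Leftarrow$" holds because $Y_r$ consists of images of $r$-successors of $s$. For (1), if $\{a_i\}\in\pi(s)$, then $s=a_i^{\mathcal I}$ and so $\pi(s)=c_i$. The converse holds because $\{a_i\}\in c_i$.

List the points of the sets $Y_r$ as $\bar y$, padding with $\pi(s)$. Then $(\bar c,\pi(s),\bar y)$ is a star whose entries all lie in the range of $\pi$. So $T$ is closed.

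($\Leftarrow$) Let $T$ be nonempty and closed. By (Ext), starting from the empty tuple, some member of $T$ is the type of a tuple $(\bar c,x_0)$ of $E$-points. Fix this $\bar c$ and put

$$\Delta=\{\,x : x\text{ is an }E\text{-point and }\operatorname{tp}(\bar c,x)\in T\,\}.\tag{6}$$

This set contains $x_0$.

Let $x\in\Delta$. Take the star $(\bar c',x',\bar y')$ that closedness provides for $\operatorname{tp}(\bar c,x)$. By (Ext) there are $E$-points $\bar y$ with $\operatorname{tp}(\bar c,x,\bar y)=\operatorname{tp}(\bar c',x',\bar y')$. Hence $(\bar c,x,\bar y)$ is a star, and all entries of $\bar c$ and $\bar y$ lie in $\Delta$. Choose a supporting family $(Y_r)$ for this star, and declare $Y_r$ to be the set of $r$-successors of $x$.

Complete the interpretation by

$$A^{\mathcal I}=\{x\in\Delta:A\in x\},\qquad a_i^{\mathcal I}=c_i,\qquad f^{\mathcal I}(x)=f(x).$$

Clauses (1)–(5) are now exactly the semantic clauses for $\mathcal I$. So induction on $C\in\Gamma$ gives $C^{\mathcal I}=\{x\in\Delta:C\in x\}$. Every $x\in\Delta$ contains $C_0$, so $\mathcal I$ is a model of $\mathcal O$. ∎

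### 3.4 The algorithm

A star has at most $2n+1$ points. Its type is described by a subset of $\Gamma$ and a subset of $F$ for each point, together with a diagram in at most $(2n+1)n$ variables. Since $|\mathcal P|=O(n)$ and arities are bounded, this description has polynomial length.

1. Enumerate all $2^{\operatorname{poly}(n)}$ candidate descriptions, choosing a sign for each atom. Keep those whose system of literals is satisfiable. They describe exactly the types of tuples of $m+1+n$ points.
2. Keep the types of stars. For this, try the at most $2^{n^2}$ families $(Y_r)$ and read the conditions for support off the description. Each instance of (5) involves at most $n^n$ tuples.
3. Let $T$ be the set of types $\operatorname{tp}(\bar c,x)$ of stars $(\bar c,x,\bar y)$. While some member of $T$ lacks a star as required for closedness, delete it. Accept if the final set is nonempty.

The final set is closed, and no member of a closed set is ever deleted. So the algorithm is correct by Proposition 3.

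It takes $2^{\operatorname{poly}(n)}$ steps and makes $2^{\operatorname{poly}(n)}$ satisfiability tests on systems of polynomial size. By (C3.$k$), it runs in $k$-fold exponential time. This proves Theorem 1. ∎

## 4. Extensions by the same argument

### 4.1 Functional roles and constraint assertions

Theorem 1 remains true with both additions, as in [8, Sections 5.1 and 5.2].

For a functional role $r$, require $|Y_r|\le1$ in the definition of support. In the first half of Proposition 3, the chosen $r$-successors coincide, so the requirement is met. In the second half, it makes $r^{\mathcal I}$ functional.

A constraint assertion has the form $\Theta(f_1(a_{i_1}),\dots,f_\ell(a_{i_\ell}))$. Add its nominals, features and predicates to $\Gamma$, $F$ and $\mathcal P$, and its length to $n$. Require of a star that the values $f_j(c_{i_j})$ are defined and satisfy $\Theta$. This is correct because, in both halves of Proposition 3, $c_i$ carries exactly the feature values of $a_i^{\mathcal I}$.

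Both requirements can be read off a type, so the rest of the proof is unchanged.

### 4.2 Inverse roles without nominals

Theorem 1 also holds for $\mathcal{ALCI}(\mathfrak D)$, as in [8, Section 5.3]. Here a role $R$, in a restriction or a path, is a name $r$ or its inverse $r^-$. We put $(r^-)^-=r$ and read $(a,b):r^-$ as $(b,a):r$. Predecessors now matter, so this variant does use a forest, but (Ext) supplies its values directly.

Let $C_0$ encode only the inclusions, and let $\Gamma$, $F$ and $n$ also account for the assertions. Let $a_1,\dots,a_m$ be the names in the assertions, adding a trivial assertion if there are none. Define support by $C_0\in x$ and (2)–(5), with one set $Y_R$ for each role name of $\mathcal O$ and one for its inverse.

A *link* is a pair $(R,\operatorname{tp}(x,u))$, read as "$u$ is an $R$-successor of $x$". Let $T$ be a set of links and $(Z_R)$ a family of sets of points. Call $x$ *extendable from $(Z_R)$* if there is a family $(Y_R)$, with at most $n$ points in all, such that

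- $(Y_R\cup Z_R)$ supports $x$, and
- $(R^-,\operatorname{tp}(y,x))\in T$ for all $R$ and all $y\in Y_R$.

Call $T$ *closed* if each of its links is $(R,\operatorname{tp}(x,u))$ for some $x,u$ such that $x$ is extendable from the family with $Z_R=\{u\}$ and all other sets empty.

**Claim.** *$\mathcal O$ is consistent if and only if there are a closed $T$ and points $c_1,\dots,c_m$ such that each $c_i$ contains the concepts asserted of $a_i$ and is extendable from the sets $Z_R=\{c_j:\ (a_i,a_j):R\text{ is asserted}\}$.*

*Proof.* Given a model, take $c_i=\pi(a_i^{\mathcal I})$ and
$$T=\{(R,\operatorname{tp}(\pi(s),\pi(t))):(s,t)\in R^{\mathcal I}\}.$$
Choose the sets $Y_R$ as in Proposition 3. Adding images of further $R$-successors preserves (4) and (5), so all the conditions hold.

Conversely, use (Ext) to replace the $c_i$ and their families, all at once, by $E$-points. Start with roots $a_i$, labelled $c_i$ and joined by the asserted edges. Give each node with family $(Y_R)$ one new $R$-successor labelled $y$, for every $R$ and every $y\in Y_R$. The link from a new node to its parent is in $T$, so closedness and (Ext) give that node its own family of $E$-points. Continue in this way.

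The $R$-successors of each node have exactly the labels in its set $Y_R\cup Z_R$. Interpret concept names and features by the labels. By (2)–(5) and induction, a node satisfies $C\in\Gamma$ exactly when its label contains $C$. So we have a model. ∎

As in Section 3.4, elimination computes the largest closed set of links from the types of at most $n+2$ points. The condition on $\bar c$ is monotone in $T$. We test it for this largest set by enumerating the types of at most $m(n+1)$ points. The time bound is the same.

### 4.3 Rational constants

The domain $(\mathbb Q,<,=,(=_q)_{q\in\mathbb Q})$ is a motivating example for infinite signatures in [8]. It needs a little care, because diagrams over $\{<,=,=_0,=_1\}$ do not amalgamate: one may place a shared variable below $0$ and the other above $1$.

Our proof covers this domain as well. For every constant $q$ in $\mathcal O$, add the unary relation "$<q$" to $\mathcal P$. The conclusion of Lemma 2 then holds with $E=\mathbb Q$, since the order is dense and has no endpoints. Satisfiability of a system can be tested in exponential time by trying all weak orderings of its variables and constants. Sections 3.2–3.4 apply unchanged and give ExpTime.
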